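\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem*{Theorem}{Theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[The Andr\'e motive of varieties of $\Kn$ type]
{A short proof of Schlickewei's theorem on the Andr\'e motive of varieties of $\Kn$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Andr\'e motive of a projective deformation of the Hilbert scheme
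of points on a K3 surface lies in the category generated by its part of degree 2. It uses neither
Markman's theorems, nor the Looijenga--Lunts--Verbitsky algebra, nor the global Torelli theorem.
\end{abstract}

\maketitle

A compact K\"ahler manifold $Y$ is called irreducible symplectic if it is simply connected and
$H^0(Y,\Omega^2_Y)$ is spanned by a symplectic form $\sigma$. It is of $\Kn$ type, $n \ge 2$, if it is
deformation equivalent to the Hilbert scheme $S^{[n]}$ of a K3 surface $S$. Examples are the smooth,
projective moduli spaces of stable sheaves on K3 surfaces which have dimension $2n$, and their algebraic
deformations. The purpose of this note is to simplify the proof of the following result of
Schlickewei \cite{Sc}. We do not assume that $Y$ lies in an algebraic family containing a moduli space.

\begin{Theorem}
Let $Y$ be a projective manifold of $\Kn$ type.

a) The Andr\'e motive $\hh(Y)$ belongs to the category $\langle \hh^2(Y) \rangle$ generated by its part of
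degree 2.

b) It belongs to the category generated by the motives of Abelian varieties.

c) Every Hodge class on $Y$ is motivated, and in particular absolute Hodge.
\end{Theorem}

The main point is a). As in \cite{Sc}, the other two items follow from it by theorems of Andr\'e.

Schlickewei proves a) by combining Andr\'e's deformation principle with Markman's theorems
\cite{Mar1}, \cite{Mar2} on the cohomology ring and the monodromy of moduli spaces of sheaves.
Closest to the present note are the later proofs by Soldatenkov \cite{So}, of b) and c), and by
Floccari, Fu and Zhang \cite{FFZ}, of all three items; both cover other deformation types as well.
In place of Markman's description of the monodromy, they use the structure theorem for the Lie algebra
of Looijenga--Lunts \cite{LL} and Verbitsky \cite{Ve}. The first goes on to a Kuga--Satake construction in
families for the whole cohomology, the second to a splitting of the motivic Galois group and its behaviour
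in families. Moreover, the families which join two given varieties in \cite{So} are built from the global
period map and need not be projective, so that the deformation principle has to be extended.
A version of a) for homological motives, which we do not discuss, is \cite[Thm.\ 4.2]{FF}.

From these papers we keep the plan of moving Hodge classes from one known variety to $Y$. The plan requires
an action of $\SO(H^2)$ on the cohomology and a chain of projective families. Both are known to exist, and
our contribution is to obtain each of them directly from the local Torelli theorem. The action
comes from a commutator and a closed loop, the chain from four linear equations. Beyond the basic theory of
irreducible symplectic manifolds, the proof of a) then needs only the deformation principle in its original
form, the motive of a Hilbert scheme, and the Hodge conjecture for powers of an elliptic curve.

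\vspace{2ex}

Section \ref{Motives} recalls what we need about motives. The action and the chain are constructed in
Section \ref{Torelli}, and the Theorem is deduced in Section \ref{Proof}.

\section{Andr\'e motives} \label{Motives}

We work over $\CC$. In Andr\'e's category of motives \cite{An1}, morphisms are given by
\emph{motivated} cohomology classes. These are Hodge classes, and they include the algebraic classes and the
K\"unneth components of the diagonal. The category is Tannakian and semisimple over $\QQ$, and the
Betti realization is exact and faithful. We write $\langle M \rangle$ for the smallest full subcategory
which contains the motive $M$ and the unit $\mathbf{1}$ and is stable under sums, tensor products, duals and
subquotients.

\begin{Thm}[Deformation principle, {\cite[Thm.\ 0.5]{An1}}] \label{Principle}
Let $\mathcal{Z} \to B$ be a smooth, projective morphism to a smooth, connected, quasi-projective variety.
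If a motivated class on one fibre has a finite orbit under monodromy, then all its parallel transports to
other fibres are motivated.
\end{Thm}

Andr\'e states this for invariant classes; one reduces to that case by a finite \'etale covering of $B$.
Our deformations will start from the following variety.

\begin{Lem} \label{Start}
Let $E$ be an elliptic curve, $S$ the Kummer surface of $E \times E$ and $X = S^{[n]}$. All Hodge classes
on all powers of $X$ are motivated.
\end{Lem}

\begin{proof}
The direct summands of finite sums of motives $\hh(E^m)(r)$ form a class which is stable under tensor
products. It contains $\hh(S)$, because $S$ is dominated by the blow-up of $E \times E$ in 16 points.
By de Cataldo and Migliorini \cite[Thm.\ 6.2.1]{dCM}, $\hh(S^{[n]})$ is a direct summand of a finite sum of
motives $\hh(S^l)(r)$. So the class contains every $\hh(X^k)$. Finally, Hodge classes on $E^m$ are algebraic
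by a theorem of Tate (see \cite[Thm.\ 4.3]{vG}).
\end{proof}

The quoted result of \cite{dCM} also shows that manifolds of $\Kn$ type have no rational cohomology in odd
degrees.

\section{Two consequences of the local Torelli theorem} \label{Torelli}

Let $Y$ be of $\Kn$ type, not necessarily projective. The following facts can be found in \cite{Be} and
\cite[\S 1]{Hu}. The space $H^2(Y,\QQ)$ carries the Beauville--Bogomolov form $( \; , \; )$, which is
non-degenerate of signature $(3,20)$, deformation invariant and positive on K\"ahler classes.
The classes $\mathrm{Re}\, \sigma$ and $\mathrm{Im}\, \sigma$ are an orthogonal basis of a positive plane
$P \subset H^2(Y,\RR)$, the \emph{period plane}, and $P^{\perp} = H^{1,1}(Y,\RR)$. The local Torelli theorem
says that $t \mapsto [\sigma_t]$ identifies the base of the universal deformation of $Y$ with an open
subset of the quadric of isotropic lines in $H^2(Y,\CC)$. Thus $t \mapsto P_t$ identifies it with an open
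subset of the Grassmannian of planes in $H^2(Y,\RR)$.

A \emph{family} will be a smooth, proper, holomorphic map with irreducible symplectic fibres. A
\emph{parallel transport} $\tau: H^*(Y,\QQ) \to H^*(Y',\QQ)$ is a composition of finitely many isomorphisms
induced by paths in the bases of families. It is an isomorphism of graded algebras.

\vspace{2ex}
1.) We begin with the fact that $\sigma$, $\bar\sigma$ and the cup product determine the Hodge decomposition.
This is usually derived from Verbitsky's theory. The elementary argument below rests on an observation of
Fujiki \cite{Fu} and can be found in Harder's paper \cite[Prop.\ 2.7]{Ha}.

\begin{Lem} \label{Filtration}
Let $g$ be an automorphism of the graded $\CC$-algebra $H^*(Y,\CC)$. If $g$ fixes $\sigma$ and $\bar\sigma$,
then $g(H^{p,q}) = H^{p,q}$ for all $p,q$. If $g$ exchanges them, then $g(H^{p,q}) = H^{q,p}$.
\end{Lem}

\begin{proof}
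By linear algebra, $\sigma^m : \Omega_Y^{n-m} \to \Omega_Y^{n+m}$ is an isomorphism of vector bundles for
$0 \le m \le n$. Hence $\sigma^m: H^{n-m,q} \to H^{n+m,q}$ is bijective. As in the Lefschetz decomposition,
it follows that $H^*(Y,\CC)$ has a basis made of strings $a, \sigma a, \ldots, \sigma^m a$ with
$a \in H^{n-m,q}$ and $\sigma^{m+1} a = 0$. We claim that
\begin{equation*}
  F^p := \bigoplus_{r \ge p,\; q \ge 0} H^{r,q} = \sum_{j \ge 0} \sigma^j \cdot \ker \big( \sigma^{\,n-p+2j+1} \big),
\end{equation*}
where the kernel is read as zero if the exponent is not positive. Indeed, $F^p$ and all summands on the right
are spanned by basis vectors. The basis vector $\sigma^i a$ lies in the $j$-th summand if and only if
$j \le i$ and $n-m+i+j \ge p$. Such a $j$ exists if and only if $n-m+2i \ge p$, which means that
$\sigma^i a \in F^p$.

By conjugation, the same formula with $\bar\sigma$ gives $\bar F^p$. So $g$ preserves $F^p$ and $\bar F^p$
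in the first case and exchanges them in the second. Now use $H^{p,q} = F^p \cap \bar F^q \cap H^{p+q}$.
\end{proof}

For a parallel transport $\tau: H^*(Y,\QQ) \to H^*(Y',\QQ)$ and $z \in \CC^*$, define an automorphism of
the graded algebra $H^*(Y,\CC)$ by
\begin{equation*}
  u_{\tau}(z) := z^{(p-q)/2} \quad \text{on} \quad \tau^{-1} H^{p,q}(Y').
\end{equation*}
The exponents are integers since the odd cohomology vanishes. Write $\sigma_{\tau}$ and $P_{\tau}$ for the
preimages of the symplectic class and of the period plane of $Y'$. In degree 2, $u_{\tau}(e^{i \theta})$
rotates $P_{\tau}$ through the angle $\theta$ and is the identity on $P_{\tau}^{\perp}$.

Let $G \subset \GL(H^*(Y,\QQ))$ be the smallest algebraic subgroup over $\QQ$ such that $G(\CC)$ contains
$u_{\tau}(\CC^*)$ for all $\tau$. By minimality, $G$ is connected, it acts by automorphisms of graded
algebras, and restriction to degree 2 is a homomorphism
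\begin{equation*}
  \rho: G \to \SO(H^2(Y,\QQ)).
\end{equation*}
The next statement is a known consequence of \cite{LL} and \cite{Ve}, see \cite[Prop.\ 2.38]{GKLR}.
Here is a direct proof.

\begin{Prop} \label{Group}
The homomorphism $\rho$ is an isomorphism.
\end{Prop}

\begin{proof}
\emph{It is surjective.} Identify $\mathfrak{so}(H^2)$ with $\bigwedge^2 H^2$. The complex Lie algebra of
$\rho(G)$ contains the infinitesimal rotation $x \wedge y$ whenever $x,y$ is a basis of some $P_{\tau}$. By
local Torelli, these pairs $(x,y)$ fill a non-empty open subset of $H^2(Y,\RR) \times H^2(Y,\RR)$. So the
$x \wedge y$ span $\bigwedge^2 H^2$.

\emph{Its kernel $K$ is central.} For $g \in K(\CC)$, Lemma \ref{Filtration} applied to $\tau g \tau^{-1}$
shows that $g$ commutes with $u_{\tau}(\CC^*)$. The centralizer of $K$ in $G$ is defined over $\QQ$, hence it
is equal to $G$.

\emph{The kernel is finite.} Fix $\tau$. The product of the reflections in $\mathrm{Im}\, \sigma_{\tau}$ and
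in a non-isotropic vector of $P_{\tau}^{\perp}$ has determinant 1 and exchanges $\sigma_{\tau}$ and
$\bar\sigma_{\tau}$. Lift it to $g \in G(\CC)$. Lemma \ref{Filtration} gives
$g\, u_{\tau}(z)^{-1} g^{-1} = u_{\tau}(z)$, so that
\begin{equation*}
  u_{\tau}(z^2) = u_{\tau}(z) \, g \, u_{\tau}(z)^{-1} g^{-1}
\end{equation*}
is a commutator. By minimality, $G = [G,G]$. By Levi's theorem, $\Lie G$ is the direct sum of the central
ideal $\Lie K$ and of a semisimple subalgebra. Since $\Lie G = [\Lie G, \Lie G]$, we get $\Lie K = 0$.

\emph{The kernel is trivial.} We now know that $G(\CC) \to \SO(H^2(Y,\CC))$ is a connected covering. The
fundamental group of the target is generated by the full rotation of the plane $P_{\tau}$. This loop lifts
to the closed loop $u_{\tau}(e^{i\theta})$, $0 \le \theta \le 2\pi$. So the covering has degree one.
\end{proof}

2.) Call a family \emph{algebraic} if it is a smooth, projective morphism to a smooth, connected,
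quasi-projective variety. Two projective manifolds are \emph{linked} if they are the ends of a finite
sequence in which any two consecutive terms are fibres of one algebraic family.

We first recall a standard reduction. \emph{If $\YY \to T$ is a family over a connected complex manifold, and
if a locally constant rational class $\omega$ is K\"ahler on every fibre, then all fibres are linked.}
This is local on $T$, so let $T$ be a small polydisc. By the exponential sequence, a positive multiple of
$\omega$ is the class of a line bundle on $\YY$. By Kodaira's theorem, after shrinking $T$, a power of this
bundle embeds $\YY$ in $\PP^N \times T$. We obtain a holomorphic map from $T$ to the locus of irreducible
symplectic subvarieties in the Hilbert scheme of $\PP^N$. This locus is Zariski open, because $\pi_1$ and
$h^{2,0}$ are locally constant among smooth subvarieties and non-degeneracy is an open condition. The image of
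$T$ lies in one irreducible component, and the universal family pulled back to a resolution of this component
is an algebraic family containing all the $\YY_t$.

Chains of algebraic families were constructed by Floccari \cite[Thm.\ 5.1]{Fl}, who uses Huybrechts'
projectivity criterion and results of Amerik and Verbitsky on ample cones. These can be avoided by moving a
K\"ahler class together with the complex structure.

\begin{Prop} \label{Chain}
Any two projective manifolds of $\Kn$ type are linked.
\end{Prop}

\begin{proof}
Consider the moduli space of irreducible symplectic manifolds $Y_t$ with a marking
$H^2(Y_t,\ZZ) \simeq \Lambda$. It is a non-Hausdorff manifold, glued from the bases of the universal
deformations (see \cite[\S 1]{Hu}). Suitably marked, the two given manifolds lie in one connected component
$\mathfrak{M}$. Put
\begin{equation*}
  \KK := \{ (t,\omega) \in \mathfrak{M} \times \Lambda_{\RR} \mid \omega \text{ is a K\"ahler class on } Y_t \}.
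\end{equation*}
A K\"ahler form extends to a smooth family of K\"ahler forms on the nearby fibres \cite[Thm.\ 15]{KS}, and
these stay positive when small harmonic $(1,1)$-forms are added. So $\KK$ is open in the vector bundle with
fibres $P_t^{\perp}$ over $\mathfrak{M}$. Its fibres are convex and non-empty, hence $\KK$ is connected.

Call $(t,\omega) \in \KK$ rational if $\omega \in \Lambda_{\QQ}$. We will show that \emph{every point of $\KK$
has arbitrarily small neighbourhoods in which rational points exist and all give linked manifolds.} This
suffices: the linkage class of the nearby rational points is then a locally constant function on $\KK$, hence
constant, and each projective $Y_t$ underlies a rational point.

Fix $(0,\omega_0) \in \KK$ and choose a K\"ahler class $\omega_0'$ on $Y_0$ which is not proportional to
$\omega_0$. Write $P_t$ as the graph of a linear map $P_0 \to P_0^{\perp}$, again denoted by $t$. By local
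Torelli, this identifies a neighbourhood of $0$ in $\mathfrak{M}$ with a ball $D$ around the origin of
$\Hom(P_0,P_0^{\perp})$. A class $\omega \in \Lambda_{\RR}$ is of type $(1,1)$ exactly on
\begin{equation*}
  D_{\omega} := \{ t \in D \mid (x + t(x), \omega) = 0 \text{ for all } x \in P_0 \}.
\end{equation*}
These are two affine linear equations for $t$, so $D_{\omega}$ is convex. If $(\omega,\omega) > 0$, it is also
a complex manifold, being open in a smooth hyperplane section of the period quadric.

Choose $D$ and neighbourhoods $U$ of $\omega_0$ and $U'$ of $\omega_0'$ in $\Lambda_{\RR}$ so small that every
$\omega \in U \cup U'$ is K\"ahler on $Y_t$ for all $t \in D_{\omega}$. For rational $\omega \in U \cup U'$, the
fibres over $D_{\omega}$ are then linked by the reduction above. The four equations of
$D_{\omega_0} \cap D_{\omega_0'}$ have the solution $t=0$, and they are independent because $\omega_0$ and
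$\omega_0'$ are independent vectors of the non-degenerate space $P_0^{\perp}$. So after shrinking $U$ and $U'$,
\begin{equation*}
  D_{\omega} \cap D_{\omega'} \neq \emptyset \quad \text{for all } \omega \in U, \; \omega' \in U'.
\end{equation*}
Fix one rational $\omega' \in U'$. For every rational $\omega \in U$, the set $D_{\omega}$ is non-empty and the
fibres over it are linked to those over $D_{\omega'}$. Thus $\KK \cap (D \times U)$ is a neighbourhood of the
required kind.
\end{proof}

\section{Proof of the Theorem} \label{Proof}

\noindent a) Call a class $\alpha \in H^{2p}(Y^k,\QQ) \subset H^*(Y,\QQ)^{\otimes k}$ \emph{persistent} if
$\tau^{\otimes k}(\alpha)$ is a Hodge class for every parallel transport $\tau$. This means that $\alpha$ is
fixed by all $u_{\tau}(z)$, or equivalently by $G$. Parallel transports of persistent classes are persistent.
We will see below that every projective $Y$ of $\Kn$ type has the following property:
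\begin{equation} \tag{$*$} \label{Star}
  \text{all persistent classes on all powers of $Y$ are motivated.}
\end{equation}

Let us first deduce a). By Proposition \ref{Group}, the group $G$ is reductive and $H^2(Y,\QQ)$ is a faithful,
self-dual representation. Every representation of $G$ is therefore a direct summand of a finite sum of tensor
powers of $H^2(Y,\QQ)$ (see \cite[Prop.\ 3.1]{De}). So for each $i$ there are finitely many $G$-equivariant maps
\begin{equation*}
  \eta_j : H^2(Y,\QQ)^{\otimes k_j} \to H^{2i}(Y,\QQ)
\end{equation*}
whose images span $H^{2i}(Y,\QQ)$. The $u_{\tau}(z)$ act trivially in the top degree, so $G$ respects
Poincar\'e duality. Hence $\eta_j$ is given by a $G$-invariant class in
\begin{equation*}
  H^{4n-2}(Y,\QQ)^{\otimes k_j} \otimes H^{2i}(Y,\QQ) \subset H^*(Y^{k_j+1},\QQ).
\end{equation*}
By (\ref{Star}) this class is motivated. We obtain a morphism of motives
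\begin{equation*}
  \bigoplus_j \hh^2(Y)^{\otimes k_j}(k_j - i) \to \hh^{2i}(Y),
\end{equation*}
which is an epimorphism because its Betti realization is surjective. An ample class embeds $\mathbf{1}(-1)$ in
$\hh^2(Y)$, so $\langle \hh^2(Y) \rangle$ is stable under Tate twists. Therefore it contains each $\hh^{2i}(Y)$,
and also their sum $\hh(Y)$.

\vspace{1ex}
It remains to prove (\ref{Star}). It holds for the variety $X$ of Lemma \ref{Start}. By Proposition \ref{Chain},
we only have to show that it passes from a fibre $\YY_a$ of an algebraic family $\YY \to B$ to any other fibre
$\YY_b$. Let $W \subset H^{2p}(\YY_a^k,\QQ)$ be the space of persistent classes. It is stable under
$\pi_1(B,a)$. This group preserves the lattice of integral classes and the polarization of
$H^{2p}(\YY_a^k,\QQ)$ defined by a relatively ample class. As $W$ consists of Hodge classes, the polarization
is definite on $W_{\RR}$. So $\pi_1(B,a)$ acts on $W$ through a finite group. The elements of $W$ are motivated
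by assumption, and every persistent class in $H^{2p}(\YY_b^k,\QQ)$ is obtained from one of them along a path in
$B$. Theorem \ref{Principle}, applied to the $k$-th fibre power of $\YY \to B$, shows that it is motivated. This
completes the proof of a).

\vspace{2ex}
\noindent b) By \cite[Thm.\ 1.5.1]{An2}, the motive $\hh^2$ of a projective irreducible symplectic manifold with
$b_2 > 3$ belongs to the category generated by the motives of Abelian varieties. We have $b_2(Y) = 23$, so b)
follows from a).

\vspace{2ex}
\noindent c) By b) and semisimplicity, $\hh(Y)$ is a direct summand of a finite sum of Tate twists of motives of
Abelian varieties. Hodge classes on Abelian varieties are motivated \cite[Thm.\ 0.6.2]{An1}, hence so are those on
$Y$. Motivated classes are absolute Hodge by \cite[Prop.\ 2.5.1]{An1}. \qed

\end{document}
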